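\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\aft}{\mathrm{aft}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\dom}{\mathscr{D}_0}
\newcommand{\expn}{^{(n)}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hook lengths, contents and the major index]{Hook lengths, contents and the major index\\ of a random standard tableau}
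\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give short and elementary proofs of the theorems of M\'eliot and Nikeghbali on the major index of a random standard tableau: mod-$\phi$ convergence, strong large deviations and a Berry--Esseen bound. The first of them is reduced to a count of hooks and to the trapezoidal and midpoint rules. The argument also yields an explicit remainder of order $n^{-1}$, on a larger domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Random tableaux and their major index}

\subsection{Young diagrams and tableaux}
Let $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ be a partition of an integer $n\geq 1$, padded with zeros, and let $\lambda'$ be its conjugate. We identify $\lambda$ with the set of cells $\square=(i,j)$ such that $1\leq j\leq\lambda_i$. The \emph{hook length} and the \emph{content} of a cell are
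$$h(\square)=\lambda_i+\lambda_j'-i-j+1\qquad;\qquad c(\square)=j-i.$$
We write $\ST(\lambda)$ for the set of \emph{standard tableaux} of shape $\lambda$, that is, of bijections $T:\lambda\to\{1,\ldots,n\}$ that increase in both coordinates. The \emph{major index} $\maj(T)$ is the sum of the entries $k$ such that $k+1$ lies in a row of larger index than $k$. Its distribution is determined by Stanley's $q$-hook length formula \cite[Corollary 7.21.5]{Sta99}:
\begin{equation}\label{eq:stanley}
\sum_{T\in\ST(\lambda)}q^{\maj(T)}=q^{\sum_i(i-1)\lambda_i}\,\frac{\prod_{k=1}^n(q^k-1)}{\prod_{\square\in\lambda}(q^{h(\square)}-1)}.
\end{equation}
From now on, $T$ is uniformly distributed in $\ST(\lambda)$. Billey, Konvalinka and Swanson \cite{BKS20} deduced from \eqref{eq:stanley} that $\maj(T)$ is asymptotically normal if and only if
$$\aft(\lambda)=n-\max(\lambda_1,\lambda_1')$$
goes to infinity. M\'eliot and Nikeghbali \cite{MN22} then obtained a much finer description of this distribution. Our purpose is to derive their results by a direct route.

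\subsection{The log-Laplace transform}
The domain $\dom=\C\setminus\{\I t\,:\,t\in\R,\ |t|\geq 2\pi\}$ is stable under multiplication by the elements of $[-1,1]$. In particular it is simply connected, and
$$\phi(z)=\log\left(\frac{\sinh (z/2)}{z/2}\right),\qquad \phi(0)=0,$$
is an even holomorphic function on $\dom$. By Euler's product for the sine,
\begin{equation}\label{eq:euler}
\phi(\I w)=-\sum_{r\geq1}\frac{\zeta(2r)}{r}\left(\frac{w}{2\pi}\right)^{2r}\quad\text{for }|w|<2\pi.
\end{equation}
As no hook length exceeds $n$, the function
\begin{equation}\label{eq:L}
L_\lambda(z)=\sum_{k=1}^n\phi\!\left(\frac{kz}{n}\right)-\sum_{\square\in\lambda}\phi\!\left(\frac{h(\square)\,z}{n}\right)
\end{equation}
is also even and holomorphic on $\dom$. Set $q=\E^{z/n}$ in \eqref{eq:stanley} and use $\E^w-1=w\,\E^{w/2+\phi(w)}$. This gives $\esper[\E^{z\,\maj(T)/n}]=\E^{mz+L_\lambda(z)}$ for a constant $m$, which is the mean of $\maj(T)/n$ because $L_\lambda'(0)=0$. Thus,
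$$\esper\big[\E^{zX_\lambda}\big]=\E^{L_\lambda(z)}\quad\text{on }\dom,\qquad\text{where }X_\lambda=\frac{\maj(T)-\esper[\maj(T)]}{n}.$$

\subsection{Frobenius coordinates and Thoma parameters}\label{sub:thoma}
If $\lambda$ has $d$ diagonal cells, its \emph{Frobenius coordinates} are the positive half-integers $a_i=\lambda_i-i+\frac12$ and $b_i=\lambda_i'-i+\frac12$, for $1\leq i\leq d$. The diagram is the disjoint union of the hooks of its diagonal cells, and:
\begin{equation}\label{eq:midpoints}
\parbox{0.8\textwidth}{the contents of the $i$-th diagonal hook are the midpoints of the $a_i+b_i$ unit intervals that subdivide $[-b_i,a_i]$.}
\end{equation}
In particular, $\sum_i(a_i+b_i)=n$. The \emph{Thoma simplex} $\Omega$ consists of the pairs $\omega=(\alpha,\beta)$ of non-increasing sequences of non-negative numbers such that $\gamma=1-\sum_i(\alpha_i+\beta_i)\geq0$. Each such pair defines a probability measure on $[-1,1]$:
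$$\mu_\omega=\sum_{i\geq1}\alpha_i\,\delta_{\alpha_i}+\sum_{i\geq1}\beta_i\,\delta_{-\beta_i}+\gamma\,\delta_0.$$
We say that $\omega$ is \emph{non-degenerate} if $\alpha_1<1$ and $\beta_1<1$, or equivalently if $\mu_\omega(\{-1,1\})=0$. This excludes just two points of $\Omega$. A partition $\lambda$ has the non-degenerate parameter $\omega_\lambda=((a_i/n)_i,(b_i/n)_i)$, both sequences being padded with zeros. A sequence of partitions $\lambda\expn$ with $|\lambda\expn|=n$ \emph{converges} to $\omega$ if $\omega\expn=\omega_{\lambda\expn}$ tends to $\omega$ coordinatewise.

The two functions of \cite{MN22} are
\begin{align*}
\Lambda_\omega(z)&=\int_{-1}^1\int_0^1\big(\phi(tz)-\phi(txz)\big)\,dt\,\mu_\omega(dx);\\
\Psi_\omega(z)&=\frac{\phi(z)}{2}+\frac12\int_{-1}^1\int_{-1}^1\frac{\phi((y-x)z)-\phi(yz)-\phi(-xz)}{xy}\,\mu_\omega(dx)\,\mu_\omega(dy).
\end{align*}
The last integrand is extended to $xy=0$ by the identity
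\begin{equation}\label{eq:kernel}
\frac{\phi((y-x)z)-\phi(yz)-\phi(-xz)}{xy}=-z^2\int_0^1\int_0^1\phi''((ty-sx)z)\,ds\,dt.
\end{equation}
Since $\mu_\omega$ is supported by $[-\beta_1,\alpha_1]$, an interval of length at most $1$ that contains $0$, both $\Lambda_\omega$ and $\Psi_\omega$ are holomorphic on $\dom$.

\subsection{Main results and plan of the proofs}
The three statements below are the main theorems of \cite{MN22}. The first and the third are sharpened, and the second is corrected; see Remarks \ref{rem:comparison} and \ref{rem:range}.

\begin{main}[Expansion of the log-Laplace transform]\label{main:laplace}
For every partition $\lambda$ of $n\geq1$ and every $z\in\dom$,
$$\big|L_\lambda(z)-n\,\Lambda_{\omega_\lambda}(z)-\Psi_{\omega_\lambda}(z)\big|\leq\frac{|z|^2}{8n}\,\max_{0\leq t\leq1}|\phi''(tz)|.$$
In particular, the left-hand side is $O(n^{-1})$, uniformly in $\lambda$ and locally uniformly on $\dom$.
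\end{main}

We write $\Lambda_\omega^*(y)=\sup_{h\in\R}(hy-\Lambda_\omega(h))$ and $y_\omega=\frac14\big(1-\int_{-1}^1|x|\,\mu_\omega(dx)\big)$.

\begin{main}[Strong large deviations]\label{main:deviations}
Suppose that $(\lambda\expn)_{n\geq1}$ converges to a non-degenerate parameter $\omega$, and let $T\expn$ be uniform in $\ST(\lambda\expn)$.
\begin{enumerate}
\item On the real line, $\Lambda_\omega$ is even and strictly convex, and $\Lambda_\omega'$ is a bijection from $(0,+\infty)$ onto $(0,y_\omega)$.
\item Let $0<y<y_\omega$, and let $h>0$ be the solution of $\Lambda_\omega'(h)=y$. Then
$$\proba\big[\maj(T\expn)-\esper[\maj(T\expn)]\geq yn^2\big]=\frac{\E^{-n\Lambda_{\omega\expn}^*(y)+\Psi_\omega(h)}}{h\sqrt{2\pi n\,\Lambda_\omega''(h)}}\,(1+o(1)).$$
\item For every positive $y\neq y_\omega$,
$$\lim_{n\to\infty}\frac1n\log\proba\big[\maj(T\expn)-\esper[\maj(T\expn)]\geq yn^2\big]=-\Lambda_\omega^*(y),$$
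both sides being $-\infty$ if $y>y_\omega$.
\end{enumerate}
\end{main}

Since $L_\lambda$ is even, the law of $X_\lambda$ is symmetric, so the lower tails obey the same estimates. In the last statement, $\dkol$ is the uniform distance between distribution functions.

\begin{main}[Berry--Esseen bound]\label{main:berry}
Let $\lambda$ be a partition of $n$ with $\aft(\lambda)\geq1$, and let $\sigma^2$ be the variance of $\maj(T)$. Then
$$\dkol\!\left(\frac{\maj(T)-\esper[\maj(T)]}{\sigma},\,\mathcal{N}(0,1)\right)\leq\frac n\sigma\leq\sqrt{\frac{72}{\aft(\lambda)}}.$$
In particular, the distance is at most $12/\sqrt n$ when $\max(\lambda_1,\lambda_1')\leq n/2$.
\end{main}

\begin{remark}\label{rem:comparison}
In \cite{MN22}, Theorem \ref{main:laplace} has a remainder $o(1)$ and is stated on $\frac12\dom$, and Theorem \ref{main:berry} is the bound $30/\sqrt n$ for $\max(\lambda_1,\lambda_1')\leq n/2$. The expansion is obtained there by computing the leading terms of each cumulant in the Kerov--Olshanski algebra, with the help of Jucys--Murphy elements and of a character formula. These terms are resummed, and the result is extended from a disc by separate a priori bounds and Montel's theorem. We need none of these steps, and the cumulants become a by-product: by Cauchy's inequalities and Theorem \ref{main:laplace}, the cumulant of order $r\geq2$ of $\maj(T)$ is
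$$n^{r+1}\Lambda_{\omega_\lambda}^{(r)}(0)+n^r\,\Psi_{\omega_\lambda}^{(r)}(0)+O_r(n^{r-1}).$$
\end{remark}

\begin{remark}\label{rem:range}
In \cite{MN22}, the equation for $h$ is misprinted as $h=\Lambda_\omega'(y)$, and the upper bound on $y$ is written with $x$ in place of $|x|$. The two bounds agree if $\beta=0$. Otherwise the absolute value is necessary, because $\Lambda_\omega'(h)=y$ has no solution for $y\geq y_\omega$. Consider for instance the hooks $\lambda\expn=(r+1,1^s)$ with $r+s=n-1$ and $|r-s|\leq1$. Then $\mu_\omega=\frac12(\delta_{1/2}+\delta_{-1/2})$ and $y_\omega=\frac18$, while the printed range is $y<\frac14$. The major index is the sum of the elements of a uniform $s$-subset of $\{1,\ldots,n-1\}$, so it exceeds its mean by at most $rs/2<n^2/8$. Moreover, $\Lambda_\omega(h)=\frac h8-\log2+\int_0^1\log(1+\E^{-th/2})\,dt$, whence $\Lambda_\omega^*(\frac18)=\log2$. Therefore the third item can fail at $y=y_\omega$, and neither range in Theorem \ref{main:deviations} can be enlarged in general.
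\end{remark}

\begin{remark}
Let us indicate the origin of the ingredients. The count of hooks in Lemma \ref{lem:hooks} is not new. In generating function form, it is a specialisation of the formula for the tangent weights of the Hilbert scheme of points in the plane \cite[Chapter 5]{Nak99}, and closely related expressions for the even power sums of the hook lengths appear in \cite[Part III]{CMZ18} and \cite[Section 8]{HX26}. Our observation is that its two terms produce $\Lambda_\omega$ and $\Psi_\omega$ directly. The first sum in \eqref{eq:L} is treated as in \cite{MN22} and in the work of Th\"ale and Tuchel \cite{TT26}. The general mod-$\phi$ theorem of \cite{TT26} requires the exponents of the denominator to be small (on our scale, their sum must be $O(n)$), so it does not apply to \eqref{eq:stanley}. Bounds of order $n/\sigma$ as in Theorem \ref{main:berry} are known for wide classes of generating polynomials \cite{MS19,HST22}; our computation is a variant of the one in \cite{MN22}. Finally, exponential tilting is the classical approach to strong large deviations \cite{BR60,CS93}, and our smoothing argument is borrowed from the usual proof of the Wiener--Ikehara theorem \cite[Chapter III]{Kor04}.
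\end{remark}

The proofs are arranged as follows.
\begin{itemize}
\item In Section \ref{sec:hooks}, we express the hook lengths in terms of the contents and of the differences of Frobenius coordinates.
\item Theorem \ref{main:laplace} follows by two quadrature rules (Subsection \ref{sub:A}), and Theorem \ref{main:berry} by Esseen's inequality (Subsection \ref{sub:C}).
\item Theorem \ref{main:deviations} requires the inequality $\Re\Lambda_\omega(h+\I\xi)<\Lambda_\omega(h)$, which we obtain from Jensen's inequality (Subsection \ref{sub:Lambda}). We then apply Laplace's method to the tail function itself, so that no Edgeworth expansion is needed (Subsection \ref{sub:B}).
\end{itemize}

\section{Hook lengths of integer partitions}\label{sec:hooks}

\subsection{Counting the hooks of a given length}
Define a function $\eps$ on $\Z+\frac12$ by $\eps(a_i)=1$, $\eps(-b_i)=-1$, and $\eps=0$ elsewhere. Sums over $u$ and $v$ run over $\Z+\frac12$. Note that
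\begin{equation}\label{eq:eps}
\sum_u\eps(u)=0\qquad;\qquad\sum_uu\,\eps(u)=n\qquad;\qquad\mu_{\omega_\lambda}=\sum_u\eps(u)\,\frac un\,\delta_{u/n}.
\end{equation}

\begin{lemma}\label{lem:hooks}
For every $k\geq1$,
$$\#\{\square\in\lambda:h(\square)=k\}=\#\{\square\in\lambda:|c(\square)|=k\}-\sum_u\eps(u)\,\eps(u-k).$$
Consequently, for every even function $g$ on $\{-n,\ldots,n\}$ with $g(0)=0$,
\begin{equation}\label{eq:hooks}
\sum_{\square\in\lambda}g(h(\square))=\sum_{\square\in\lambda}g(c(\square))-\frac12\sum_{u,v}\eps(u)\,\eps(v)\,g(u-v).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $u_i=\lambda_i-i+\frac12$ and $v_j=-(\lambda_j'-j+\frac12)$, for $i,j\geq1$, label the two kinds of steps along the boundary of the diagram, so they list every element of $\Z+\frac12$ exactly once \cite[I.(1.7)]{Mac95}. The positive $u_i$ are the $a_i$, and the negative $v_j$ are the $-b_j$. Hence the indicator function of the set $\{u_i\}$ is $\chi(u)=1_{u<0}+\eps(u)$. The difference $u_i-v_j$ equals $h(i,j)$ if $(i,j)\in\lambda$, and is negative otherwise. The number of hooks of length $k$ is therefore
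\begin{align*}
\sum_u\chi(u)\,(1-\chi(u-k))&=\sum_u\big(1_{u<0}+\eps(u)\big)\big(1_{u>k}-\eps(u-k)\big)\\
&=\#\{i:a_i>k\}+\#\{i:b_i>k\}-\sum_u\eps(u)\,\eps(u-k).
\end{align*}
By \eqref{eq:midpoints}, the first two terms count the cells with contents $k$ and $-k$. To get \eqref{eq:hooks}, multiply by $g(k)$ and sum over $1\leq k\leq n$; the support of $\eps$ has diameter $a_1+b_1\leq n$.
\end{proof}

\begin{example}
For $\lambda=(3,2)$, the function $\eps$ equals $1$ at $\frac52$ and $\frac12$, and $-1$ at $-\frac12$ and $-\frac32$. For $k=1,2,3,4$, the sums $\sum_u\eps(u)\eps(u-k)$ are $0,0,-1,-1$, and the numbers of cells with $|c(\square)|=k$ are $2,1,0,0$. The differences $2,1,1,1$ are indeed the multiplicities of the hook lengths.
\end{example}

\subsection{Power sums of the hook lengths}
Set $S_r=\sum_{k=1}^nk^{2r}-\sum_{\square\in\lambda}h(\square)^{2r}$. Since $\phi''(0)=\frac1{12}$, the variance of $\maj(T)$ is $\sigma^2=n^2L_\lambda''(0)=S_1/12$. The next lemma, which is only used for Theorem \ref{main:berry}, makes explicit some estimates of \cite{BKS20}.

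\begin{lemma}\label{lem:powers}
For every $r\geq1$, we have $0\leq S_r\leq r\,n^{2r-2}S_1$. Moreover, $\sigma^2\geq n^2\,\aft(\lambda)/72$.
\end{lemma}

\begin{proof}
List the hook lengths as $h_1\leq\cdots\leq h_n$. A hook of length $h_k$ contains $h_k-1$ cells with strictly smaller hook lengths, so $h_k\leq k$. Thus $0\leq k^{2r}-h_k^{2r}\leq r\,n^{2r-2}(k^2-h_k^2)$, and the first claim follows by summation.

For the second, we may assume that $\aft(\lambda)\geq1$. Put $\ell=\max(\lambda_1,\lambda_1')$. By \eqref{eq:hooks} and \eqref{eq:eps}, $\sum h(\square)^2=n^2+\sum c(\square)^2$. By \eqref{eq:midpoints} and convexity, $\sum c(\square)^2\leq\frac13\sum_i(a_i^3+b_i^3)\leq\frac n3(\ell-\frac12)^2$. As $\sum_{k<n}k^2=\frac n3(n-1)(n-\frac12)$, we obtain
$$\frac{36\,\sigma^2}{n}\geq(n-1)\left(n-\frac12\right)-\left(\ell-\frac12\right)^2=(n-\ell)(n+\ell-1)-\frac n2+\frac14\geq\frac{n\,(n-\ell)}2.\qedhere$$
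\end{proof}

\section{Estimates on the distribution of the major index}

\subsection{Expansion of the log-Laplace transform}\label{sub:A}
Recall that on an interval of length $1$, the trapezoidal and midpoint rules compute the integral of a function $g$ of class $C^2$, real or complex, with errors at most $\|g''\|_\infty/12$ and $\|g''\|_\infty/24$ respectively.

\begin{proof}[Proof of Theorem \ref{main:laplace}]
Write $\mu=\mu_{\omega_\lambda}$ and $M=|z|^2\max_{0\leq t\leq1}|\phi''(tz)|$. The function $g(s)=\phi(sz/n)$ is even on $[-n,n]$, vanishes at $0$ and satisfies $|g''|\leq M/n^2$. By \eqref{eq:L} and \eqref{eq:hooks},
$$L_\lambda(z)=\sum_{k=1}^ng(k)-\sum_{\square\in\lambda}g(c(\square))+\frac12\sum_{u,v}\eps(u)\,\eps(v)\,g(u-v).$$
By the trapezoidal rule on $n$ unit intervals, the first sum is within $M/(12n)$ of
$$\int_0^ng(s)\,ds+\frac{g(n)}2=n\int_0^1\phi(tz)\,dt+\frac{\phi(z)}2.$$
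By \eqref{eq:midpoints} and the midpoint rule on $n$ unit intervals, the second sum is within $M/(24n)$ of
$$\sum_{i=1}^d\int_{-b_i}^{a_i}g(s)\,ds=\sum_{i=1}^d\int_0^1\big(a_i\,g(ta_i)+b_i\,g(-tb_i)\big)\,dt=n\int_{-1}^1\int_0^1\phi(txz)\,dt\,\mu(dx).$$
In the third sum, we can replace $g(u-v)$ by $g(u-v)-g(u)-g(-v)$, since $\eps$ has sum zero. The expression of $\mu$ in \eqref{eq:eps} then shows that the third term is exactly $\Psi_{\omega_\lambda}(z)-\frac12\phi(z)$. It remains to add the three contributions, and to note that $\frac1{12}+\frac1{24}=\frac18$.
\end{proof}

\subsection{Speed of the normal approximation}\label{sub:C}
We use Esseen's smoothing inequality \cite[Section XVI.3, Lemma 2]{Fel71}: if $W$ is a centered random variable and $\tau>0$, then
$$\dkol(W,\mathcal{N}(0,1))\leq\frac1\pi\int_{-\tau}^\tau\big|\esper[\E^{\I\xi W}]-\E^{-\xi^2/2}\big|\,\frac{d\xi}{|\xi|}+\frac{24}{\pi\sqrt{2\pi}\,\tau}.$$

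\begin{proof}[Proof of Theorem \ref{main:berry}]
Take $W=nX_\lambda/\sigma$ and $\tau=\pi\sigma/n$. For $|\xi|\leq\tau$, Equations \eqref{eq:euler} and \eqref{eq:L} give $\esper[\E^{\I\xi W}]=\E^{-\xi^2/2-R(\xi)}$, where by Lemma \ref{lem:powers}
$$0\leq R(\xi)=\sum_{r\geq2}\frac{\zeta(2r)}r\,S_r\left(\frac\xi{2\pi\sigma}\right)^{2r}\leq\frac{3\,\zeta(4)\,\xi^2}{\pi^2}\sum_{j\geq1}\left(\frac\xi{2\tau}\right)^{2j}\leq\frac{\pi^2\xi^4}{90\,\tau^2}\leq\frac{|\xi|^3}{9\tau}.$$
As $0\leq1-\E^{-R}\leq R$, the distance is at most
$$\frac1\tau\left(\frac{\sqrt{2\pi}}{9\pi}+\frac{24}{\pi\sqrt{2\pi}}\right)\leq\frac{3.14}\tau\leq\frac n\sigma.$$
The lower bound on $\sigma$ from Lemma \ref{lem:powers} completes the proof.
\end{proof}

\subsection{Properties of the limiting functions}\label{sub:Lambda}
We begin with a standard continuity property.

\begin{lemma}\label{lem:continuity}
If $\omega\expn\to\omega$ coordinatewise, then $\Lambda_{\omega\expn}\to\Lambda_\omega$ and $\Psi_{\omega\expn}\to\Psi_\omega$ locally uniformly on the half-plane $\{\Re z>0\}$, together with all their derivatives.
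\end{lemma}

\begin{proof}
For $f$ continuous on $[-1,1]$,
$$\int f\,d\mu_\omega=f(0)+\sum_{i\geq1}\big(\alpha_i\,(f(\alpha_i)-f(0))+\beta_i\,(f(-\beta_i)-f(0))\big).$$
Since $\alpha_i,\beta_i\leq1/i$, the terms with $i>N$ contribute at most $\max_{|x|\leq1/N}|f(x)-f(0)|$, whatever $\omega$ is. So $\mu_{\omega\expn}\to\mu_\omega$ weakly, and the same holds for the tensor squares. By \eqref{eq:kernel}, the integrands that define $\Lambda_\omega$ and $\Psi_\omega$ are jointly continuous in $x,y\in[-1,1]$ and $z$ in the half-plane. The convergence is thus pointwise and locally bounded, and Vitali's theorem applies.
\end{proof}

\begin{lemma}\label{lem:convex}
If $\omega$ is non-degenerate, then $\Lambda_\omega$ is even, $\Lambda_\omega''(h)>0$ for every real $h\neq0$, and $\Lambda_\omega'(h)\to y_\omega$ as $h\to+\infty$.
\end{lemma}

\begin{proof}
The parity is inherited from $\phi$. The function $\psi(s)=s^2\phi''(s)=1-\big(\frac{s/2}{\sinh(s/2)}\big)^2$ is even and strictly increasing on $\R_+$. Since $|x|<1$ for $\mu_\omega$-almost every $x$,
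$$h^2\Lambda_\omega''(h)=\iint\big(\psi(th)-\psi(txh)\big)\,dt\,\mu_\omega(dx)>0.$$
The function $\phi'(s)=\frac12\coth\frac s2-\frac1s$ is odd and bounded, and tends to $\frac12$ at $+\infty$. By dominated convergence,
$$\Lambda_\omega'(h)=\iint\big(t\,\phi'(th)-t|x|\,\phi'(t|x|h)\big)\,dt\,\mu_\omega(dx)\longrightarrow\iint\frac{t\,(1-|x|)}2\,dt\,\mu_\omega(dx)=y_\omega.\qedhere$$
\end{proof}

The next inequality plays the role of a non-lattice condition. Its reduction to the monotonicity of the function $G$ below comes from \cite{MN22}, where this monotonicity is illustrated by plots but its proof is not written out.

\begin{proposition}\label{prop:nonlattice}
If $\omega$ is non-degenerate, $h>0$ and $\xi\in\R\setminus\{0\}$, then $\Re\Lambda_\omega(h+\I\xi)<\Lambda_\omega(h)$.
\end{proposition}

\begin{proof}
Set $a=h/2$, $\theta=|\xi|/2$, and
$$F(t)=\log\left(1+\frac{\sin^2t\theta}{\sinh^2ta}\right)\qquad;\qquad G(x)=\int_0^1F(tx)\,dt,$$
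where $F$ is extended to $0$ by continuity. The identity $|\sinh(a+\I\theta)|^2=\sinh^2a+\sin^2\theta$ gives $2\Re\phi(t(h+\I\xi))-2\phi(th)=F(|t|)-F(0)$ for real $t$, so
$$2\Re\Lambda_\omega(h+\I\xi)-2\Lambda_\omega(h)=\int_{-1}^1\big(G(1)-G(|x|)\big)\,\mu_\omega(dx).$$
It is enough to show that $G$ is strictly decreasing on $\R_+$. As $xG'(x)=F(x)-G(x)$, we need $G(x)>F(x)$ for $x>0$. Replacing $(a,\theta)$ by $(xa,x\theta)$, we may take $x=1$. We may also assume that $\sin\theta\neq0$, because otherwise $F(1)=0<G(1)$.

Cut $[0,\theta]$ at the multiples of $\pi/2$. On each piece, $|\sin|$ is concave and non-negative, and it is at least $|\sin\theta|$ at one of the endpoints. So it lies above an affine function whose endpoint values are $0$ and $|\sin\theta|$. The logarithm of this affine function has mean $\log|\sin\theta|-1$ over the piece. Averaging over the pieces and using $\int_0^1\log t\,dt=-1$, we get
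$$\int_0^1\log\frac{|\sin t\theta|}t\,dt\geq\log|\sin\theta|.$$
Now $J(v)=\log(1+\E^{2v}/\sinh^2a)$ is convex and increasing, and $\sinh ta<t\sinh a$ for $0<t<1$. By Jensen's inequality,
$$G(1)>\int_0^1J\!\left(\log\frac{|\sin t\theta|}t\right)dt\geq J(\log|\sin\theta|)=F(1).\qedhere$$
\end{proof}

\subsection{Tilting and smoothing of the tail function}\label{sub:B}
In this subsection, we abbreviate $\Lambda_{\omega\expn}$ and $\Lambda_\omega$ to $\Lambda_n$ and $\Lambda$, and similarly for $\Psi$.

\begin{proof}[Proof of Theorem \ref{main:deviations}]
The first item is contained in Lemma \ref{lem:convex}. Fix $y\in(0,y_\omega)$ and the corresponding $h$. By Lemmas \ref{lem:continuity} and \ref{lem:convex}, for $n$ large there is a unique $h_n>0$ with $\Lambda_n'(h_n)=y$. Moreover, $h_n\to h$ and $\Lambda_n^*(y)=h_ny-\Lambda_n(h_n)\to\Lambda^*(y)$. Set $Y_n=X_{\lambda\expn}-ny$ and
$$u_n(s)=\sqrt n\,\E^{n\Lambda_n^*(y)+h_ns}\,\proba[Y_n\geq s]\qquad;\qquad U=\frac{\E^{\Psi(h)}}{h\sqrt{2\pi\Lambda''(h)}}.$$
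The second item asserts that $u_n(0)\to U$. We first prove this after smoothing.
\medskip

\noindent\emph{Laplace's method.} The variable $Y_n$ is bounded, so $u_n$ is integrable. For $\Re z>0$, Fubini's theorem gives $\int_\R\E^{zs}\,\proba[Y_n\geq s]\,ds=\esper[\E^{zY_n}]/z$. Taking $z=h_n+\I\xi$, we get
$$\int_\R\E^{\I\xi s}\,u_n(s)\,ds=\sqrt n\,A_n(\xi)\,\E^{-n\xi^2Q_n(\xi)},$$
where $A_n(\xi)=z^{-1}\exp(L_{\lambda\expn}(z)-n\Lambda_n(z))$ and, by Taylor's formula,
$$Q_n(\xi)=\frac{\Lambda_n(h_n)+\I\xi y-\Lambda_n(h_n+\I\xi)}{\xi^2}=\int_0^1(1-t)\,\Lambda_n''(h_n+\I t\xi)\,dt.$$
By Theorem \ref{main:laplace} and Lemma \ref{lem:continuity}, $A_n(\xi)\to\E^{\Psi(h+\I\xi)}/(h+\I\xi)$ and $Q_n\to Q$ locally uniformly on $\R$, where $Q$ is given by the same formulas with $\Lambda$ and $h$. The continuous function $\Re Q$ is positive everywhere: $Q(0)=\Lambda''(h)/2$, and Proposition \ref{prop:nonlattice} covers the case $\xi\neq0$. Hence, for each $\tau>0$, there are constants $C_\tau,c_\tau>0$ such that $|A_n|\leq C_\tau$ and $\Re Q_n\geq c_\tau$ on $[-\tau,\tau]$ for $n$ large.

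Consider the Fej\'er kernel
$$K_\tau(r)=\frac1{2\pi}\int_{-\tau}^\tau\left(1-\frac{|\xi|}\tau\right)\E^{-\I\xi r}\,d\xi=\frac{1-\cos\tau r}{\pi\tau r^2},$$
which is a probability density. By Fubini's theorem and the change of variables $\xi=\eta/\sqrt n$,
$$(u_n*K_\tau)(s)=\frac1{2\pi}\int_{|\eta|\leq\tau\sqrt n}\left(1-\frac{|\eta|}{\tau\sqrt n}\right)\E^{-\I s\eta/\sqrt n}\,A_n\!\left(\frac\eta{\sqrt n}\right)\E^{-\eta^2Q_n(\eta/\sqrt n)}\,d\eta.$$
The integrand is dominated by $C_\tau\,\E^{-c_\tau\eta^2}$. Therefore, for $\tau$ fixed, $(u_n*K_\tau)(s)$ is bounded uniformly in $s$ and in large $n$, and for every $s\in\R$,
\begin{equation}\label{eq:smoothed}
\lim_{n\to\infty}(u_n*K_\tau)(s)=\frac{\E^{\Psi(h)}}{2\pi h}\int_\R\E^{-\eta^2\Lambda''(h)/2}\,d\eta=U.
\end{equation}
\medskip

\noindent\emph{Removal of the kernel.} A tail function is non-increasing, so
\begin{equation}\label{eq:monotone}
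u_n(s-r)\geq\E^{-h_nr}\,u_n(s)\quad\text{for }s\in\R\text{ and }r\geq0.
\end{equation}
A first consequence is that $u_n(s)\int_0^\infty\E^{-h_nr}K_1(r)\,dr\leq(u_n*K_1)(s)$. Hence there is a constant $B$ such that $0\leq u_n\leq B$ for $n$ large. Next, fix $\delta>0$ and put $\rho=\int_{|r|>\delta}K_\tau(r)\,dr\leq4/(\pi\tau\delta)$. By \eqref{eq:monotone}, we have $u_n\geq\E^{-2h_n\delta}u_n(0)$ on $[-2\delta,0]$, and $u_n\leq\E^{2h_n\delta}u_n(0)$ on $[0,2\delta]$. It follows that
$$(u_n*K_\tau)(-\delta)\geq(1-\rho)\,\E^{-2h_n\delta}\,u_n(0)\qquad;\qquad(u_n*K_\tau)(\delta)\leq\E^{2h_n\delta}\,u_n(0)+B\rho.$$
Letting $n\to\infty$ with the help of \eqref{eq:smoothed}, and then $\tau\to\infty$, we obtain
$$\E^{-2h\delta}\,U\leq\liminf_{n\to\infty}u_n(0)\leq\limsup_{n\to\infty}u_n(0)\leq\E^{2h\delta}\,U.$$
Since $\delta$ is arbitrary, the second item is proved.
\medskip

For $y<y_\omega$, the third item follows from the second one and from $\Lambda_n^*(y)\to\Lambda^*(y)$. For $y>y_\omega$, Markov's inequality, Theorem \ref{main:laplace} and Lemma \ref{lem:continuity} give, for every $t>0$,
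$$\limsup_{n\to\infty}\frac1n\log\proba[X_{\lambda\expn}\geq ny]\leq\Lambda(t)-ty\leq-t\,(y-y_\omega).$$
Letting $t\to+\infty$ shows that the limit is $-\infty$ and that $\Lambda^*(y)=+\infty$.
\end{proof}

\begin{thebibliography}{CMZ18}

\bibitem[BR60]{BR60}
R.~R. Bahadur and R.~Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. \textbf{31} (1960), 1015--1027.

\bibitem[BKS20]{BKS20}
S.~C. Billey, M.~Konvalinka and J.~P. Swanson, \emph{Asymptotic normality of the major index on standard tableaux}, Adv. in Appl. Math. \textbf{113} (2020), 101972.

\bibitem[CS93]{CS93}
N.~R. Chaganty and J.~Sethuraman, \emph{Strong large deviation and local limit theorems}, Ann. Probab. \textbf{21} (1993), 1671--1690.

\bibitem[CMZ18]{CMZ18}
D.~Chen, M.~M\"oller and D.~Zagier, \emph{Quasimodularity and large genus limits of Siegel--Veech constants}, J. Amer. Math. Soc. \textbf{31} (2018), 1059--1163.

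\bibitem[Fel71]{Fel71}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem[HX26]{HX26}
G.-N. Han and H.~Xiong, \emph{A difference operator method for partitions with respect to the Gelfand measure}, arXiv:2611.41368 (2026).

\bibitem[HST22]{HST22}
N.~Heerten, H.~Sambale and C.~Th\"ale, \emph{Probabilistic limit theorems induced by the zeros of polynomials}, arXiv:2207.08469 (2022).

\bibitem[Kor04]{Kor04}
J.~Korevaar, \emph{Tauberian Theory: A Century of Developments}, Springer, 2004.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MN22]{MN22}
P.-L. M\'eliot and A.~Nikeghbali, \emph{Asymptotics of the major index of a random standard tableau}, arXiv:2210.13022 (2022).

\bibitem[MS19]{MS19}
M.~Michelen and J.~Sahasrabudhe, \emph{Central limit theorems and the geometry of polynomials}, arXiv:1908.09020 (2019).

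\bibitem[Nak99]{Nak99}
H.~Nakajima, \emph{Lectures on Hilbert Schemes of Points on Surfaces}, University Lecture Series 18, American Mathematical Society, 1999.

\bibitem[Sta99]{Sta99}
R.~P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\bibitem[TT26]{TT26}
C.~Th\"ale and P.~Tuchel, \emph{Mod-$\phi$ convergence for random variables with cyclotomic generating functions}, arXiv:2608.14143 (2026).

\end{thebibliography}

\end{document}
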